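\documentclass[11pt]{article}
\usepackage{fullpage,amssymb,amsmath,cite}
\newcommand{\uvec}[1]{\boldsymbol{#1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ot}{\widetilde{O}}
\title{\bf Poincar\'e gravitational form factor constraints for all Wigner classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Relativistic particles need not have finitely many spin states. In this work we extend the Poincar\'e constraints on the gravitational form factors to every positive-energy Wigner class, and determine when they can be solved. In particular, we construct a covariant and conserved energy-momentum tensor matrix element for continuous-spin states whose charges are the ten Poincar\'e generators. This leaves the massless states of helicity $|h|>1$ as the only ones without a solution. We also prove that the continuous-spin form factors must grow at least as the inverse of the momentum transfer, that this rate is attained, and that every continuous-spin solution violates the averaged null energy condition.
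\end{abstract}

\section{Introduction}

The matrix elements of the energy-momentum tensor (EMT) determine how a particle responds to a gravitational field~\cite{Boulware}, and how its mass and angular momentum are distributed~\cite{Ji,Polyakov}. They are parametrised by the gravitational form factors (GFFs). Most GFFs depend on the dynamics, but the leading two are fixed at zero momentum transfer, $A(0)=G(0)=1$. This relation underlies both the spin sum rule~\cite{Ji} and the absence of an anomalous gravitomagnetic moment~\cite{Teryaev}.

A distributional derivation of the constraint was given for spin $\tfrac12$ in~\cite{LCB}, and for massive states of any spin in~\cite{CLL}. Lorc\'e and Lowdon~\cite{LL} then showed that it is independent of the spin-state convention, and that it also applies to massless helicity states. Subsequent work has supplied complete decompositions for massive~\cite{CLLM} and massless~\cite{LLcft} states, and has treated degenerate massive multiplets using soft theorems~\cite{Matsui}. All of these analyses concern particles with finitely many spin states. They also assume that a covariant EMT matrix element exists, which by the Weinberg-Witten theorem~\cite{WW} is false for massless states of helicity $|h|>1$.

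Wigner's classification~\cite{Wigner} contains one further family of positive-energy representations, the massless \textit{continuous-spin} states. These carry all integer or all half-integer helicities, and are labelled by a scale $\rho>0$. Schuster and Toro~\cite{ST1} exhibited a non-zero covariant and conserved tensor matrix element for them, thereby showing that the Weinberg-Witten argument does not apply, but left open whether it can be interpreted as an EMT. Such matrix elements were parametrised in~\cite{BDR}, and graviton couplings with distributional support were found in~\cite{BBFS}. To our knowledge none of them has been shown to reproduce the Poincar\'e generators. Conversely, the known tensors that do reproduce the generators are either gauge dependent~\cite{ST2} or depend on auxiliary string directions~\cite{Rehren}.

The purpose of this work is to settle this remaining case. We derive a form of the constraint that holds in every Wigner class, with no assumption about polarisation tensors or discrete symmetries. Our main result is that for continuous-spin states this constraint has an explicit covariant solution. We then establish two properties of all such solutions: their form factors are singular, at a minimal rate which we determine, and they violate the averaged null energy condition (ANEC).

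The paper is organised as follows. In Sec.~\ref{sec2} we define the states and their EMT matrix elements, and in Sec.~\ref{sec3} we derive the general constraint. In Sec.~\ref{sec4} we construct the continuous-spin solution and prove the two restrictions. We conclude in Sec.~\ref{sec5}.

\section{Gravitational form factors for arbitrary Wigner classes}
\label{sec2}

\subsection{General states}

Consider an irreducible positive-energy representation of the Poincar\'e group. Once a standard transformation $L(p)$ is chosen, a state is a function $\Psi(p)$ on the mass shell with values in the spin space, which carries the little-group representation. We write $(\cdot,\cdot)$ for the scalar product on the spin space, and $d\Gamma(p)=d^3p/[(2\pi)^3 2p^0]$. A \textit{wave packet} is a smooth $\Psi$ with compact support away from $p=0$, whose values are smooth vectors of the little-group representation. On wave packets the Lorentz generators are
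\begin{align}
J^{\mu\nu}=i\left(p^\mu\frac{\partial}{\partial p_\nu}-p^\nu\frac{\partial}{\partial p_\mu}\right)+\Sigma^{\mu\nu}(p),
\label{gen}
\end{align}
where $\Sigma^{\mu\nu}(p)$ is the infinitesimal Wigner rotation in the convention $L(p)$. For massless states $L(p)$ is smooth only in patches. A partition of unity allows one to work in one patch at a time.

Let $q=p'-p$, $\bar p=\tfrac12(p'+p)$, $Q=\sqrt{-q^2}$ and $a^{\{\mu}b^{\nu\}}=a^\mu b^\nu+a^\nu b^\mu$. We denote the length of the three-vector $\uvec q$ by $|q|$. An EMT matrix element is a family $T^{\mu\nu}(p',p)$ of continuous sesquilinear forms on the smooth vectors, defined and continuous in the momenta for $Q\neq0$, with
\begin{align}
\langle\Psi'|T^{\mu\nu}(x)|\Psi\rangle=\int d\Gamma(p')\,d\Gamma(p)\,e^{iq\cdot x}\,\big(\Psi'(p'),T^{\mu\nu}(p',p)\Psi(p)\big).
\label{me}
\end{align}
The integral must converge absolutely, and no terms concentrated at $Q=0$ are allowed. We require $T^{\mu\nu}$ to be symmetric, hermitian, conserved and Lorentz covariant.

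The constraints concern the behaviour at small $q$. We call the matrix element \textit{regular} if near $p'=p$ it can be written as $\widehat T^{\mu\nu}+\mathcal R^{\mu\nu}$, where $\widehat T^{\mu\nu}$ is smooth, and for all wave packets
\begin{align}
\big(\Psi'(p'),\mathcal R^{\mu\nu}\Psi(p)\big)&=o(|q|)\quad\text{as $q\to0$ with $|q|/Q$ bounded},\label{reg1}\\
\int_{|q|<\delta}d\Gamma(p')\,d\Gamma(p)\,\big|\big(\Psi'(p'),\mathcal R^{\mu\nu}\Psi(p)\big)\big|&=o(\delta^4)\quad\text{as }\delta\to0.\label{reg2}
\end{align}
Any matrix element that is continuously differentiable near $q=0$ is regular. The second condition controls nearly collinear massless momenta, for which $Q\ll|q|$.

\subsection{Continuous-spin states}

The polarisation tensors of~\cite{LL} belong to finite-dimensional Lorentz representations, and so cannot describe continuous spin. We use instead the two-spinor description~\cite{BDR,BBFS}. Four-vectors are identified with the matrices $v^0+\uvec v\cdot\uvec\sigma$. With $\langle\alpha\beta\rangle=\alpha_1\beta_2-\alpha_2\beta_1$ one has
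\begin{align}
2\,(\alpha\beta^\dagger)\cdot(\gamma\delta^\dagger)=\langle\alpha\gamma\rangle\langle\beta\delta\rangle^*.
\label{dot}
\end{align}
A state is a function of two spinors with $\langle\lambda\xi\rangle=1$ and $p=\lambda\lambda^\dagger$, such that
\begin{align}
\Psi(\lambda,\xi+c\lambda)=e^{2i\rho\re c}\,\Psi(\lambda,\xi),\qquad \Psi(-\lambda,-\xi)=\pm\Psi(\lambda,\xi).
\label{csp}
\end{align}
The two signs give the bosonic and fermionic representations, which we treat together. An element $\alpha\in SL(2,\mathbb C)$ maps $\Psi$ to $\Psi(\alpha^{-1}\lambda,\alpha^{-1}\xi)$, and the Pauli-Lubanski Casimir is $W^2=-\rho^2$.

The light-front convention corresponds to $\lambda=u\,(1,z)$ and $\xi=(0,1/u)$. We denote the resulting wave function by $\psi(p,\varphi)$, where $\varphi=2\arg u$. The spin space then consists of the periodic or antiperiodic square-integrable functions of $\varphi$, and $H=-i\partial_\varphi$ is the helicity up to a sign.

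For a pair of spinors $\lambda,\lambda'$ we introduce the variables
\begin{align}
u=u_0e^{-\tau/2},\quad u'=u_0e^{\tau/2},\quad \tau=\beta+is,\quad \zeta=\langle\lambda\lambda'\rangle=u_0^2(z'-z)=Qe^{i\Phi}.
\end{align}
With $\lambda_0=u_0\big(1,\tfrac12(z+z')\big)$ and $\xi_0=(0,1/u_0)$ it follows that
\begin{align}
\lambda=e^{-\tau/2}\big(\lambda_0-\tfrac12\zeta\xi_0\big),\qquad \lambda'=e^{\tau/2}\big(\lambda_0+\tfrac12\zeta\xi_0\big).
\end{align}
Define $\ell=\lambda_0\lambda_0^\dagger$, $n=\xi_0\xi_0^\dagger$, $m=\lambda_0\xi_0^\dagger$ and $\bar m=\xi_0\lambda_0^\dagger$. Their only non-zero products are $2\ell\cdot n=-2m\cdot\bar m=1$. Writing $\zeta^*m=e_1+ie_2$ with real vectors $e_1,e_2$, one finds
\begin{align}
\bar p&=\big(\ell+\tfrac14Q^2n\big)\cosh\beta+e_1\sinh\beta,\qquad
q=2\big(\ell+\tfrac14Q^2n\big)\sinh\beta+2e_1\cosh\beta,\label{kin}\\
X(s)&\equiv\tfrac12\big(\lambda\lambda'^\dagger+\lambda'\lambda^\dagger\big)=\big(\ell-\tfrac14Q^2n\big)\cos s+e_2\sin s.\label{X}
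\end{align}
The quantities $\beta,Q,\ell,n,e_1,e_2$ depend only on the momenta. The two spin angles are $\varphi=\varphi_0-s$ and $\varphi'=\varphi_0+s$, where $\varphi_0=\Phi-\arg(z'-z)$. On compact sets of momenta $e_1,e_2=O(Q)$, and $|q|^2$ is bounded above and below by multiples of $\beta^2+Q^2$.

When $Q\neq0$ each of the two spinors supplies a partner for the other. Any matrix element can therefore be written
\begin{align}
\big(\Psi'(p'),T^{\mu\nu}\Psi(p)\big)=\int_0^{2\pi}\!d\Phi\int_{-\pi}^{\pi}\!ds\;\Psi'(\lambda',-\lambda/\zeta)^*\;t^{\mu\nu}(\lambda',\lambda)\;\Psi(\lambda,\lambda'/\zeta),
\label{cov}
\end{align}
where $t^{\mu\nu}$ may be a distribution in the angles. The integral is $4\pi^2$ times the average over the phases of $\lambda$ and $\lambda'$. Hence $T^{\mu\nu}$ is covariant precisely when $t^{\mu\nu}$ is a covariant function of the spinors. Since $SL(2,\mathbb C)$ acts simply transitively on the pairs with given $\zeta\neq0$, this means that $t^{\mu\nu}$ is a quadratic expression in $\lambda\lambda^\dagger$, $\lambda'\lambda'^\dagger$, $\lambda\lambda'^\dagger$ and $\lambda'\lambda^\dagger$ whose coefficients depend only on $\zeta$. These coefficients are the GFFs, equivalent to the helicity-basis form factors of~\cite{BDR}. In particular, \textit{$t^{\mu\nu}$ is a trigonometric polynomial of degree at most two in $s$}.

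To pass to the light-front convention one applies Eq.~\eqref{csp} with $c=u'/(u\zeta)$ for the initial state and $c=-u/(u'\zeta)$ for the final state. This gives
\begin{align}
\big(\Psi'(p'),T^{\mu\nu}\Psi(p)\big)&=\int d\Phi\,ds\;e^{i\Theta_0}\,t^{\mu\nu}\,\psi'(p',\varphi_0+s)^*\,\psi(p,\varphi_0-s),\label{lf}\\
\Theta_0&=2b\,(\cosh\beta\cos\Phi\cos s+\sinh\beta\sin\Phi\sin s),\qquad b=\frac{2\rho}{Q}.\label{theta0}
\end{align}
For $\rho=0$ the restriction on the $s$-dependence is the Weinberg-Witten selection rule. For $\rho>0$ the phase $e^{i\Theta_0}$ removes this restriction, but it oscillates without bound as $Q\to0$. The difficulty is thus to obtain a forward limit at all.

\section{Lorentz generator matrix elements for arbitrary Wigner classes}
\label{sec3}

\subsection{General constraint}

Let $f$ be any Schwartz function on $\mathbb R^3$ with $f(0)=1$. The Poincar\'e sum rules state that between wave packets, at $x^0=0$,
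\begin{align}
P^\nu=\lim_{R\to\infty}\int d^3x\,f(\uvec x/R)\,T^{0\nu},\qquad
J^{\mu\nu}=\lim_{R\to\infty}\int d^3x\,f(\uvec x/R)\,\big(x^\mu T^{0\nu}-x^\nu T^{0\mu}\big).
\label{sum}
\end{align}
In Eq.~\eqref{me} the spatial integrals produce the factors $R^3\hat f(R\uvec q)$ and $iR^4(\partial_j\hat f)(R\uvec q)$. Both are bounded by $CR^4(1+R|q|)^{-6}$ for $R\geq1$. Dividing the region $|q|>1/R$ into dyadic shells and using Eq.~\eqref{reg2}, one sees that $\mathcal R^{\mu\nu}$ does not contribute in the limit. For a regular matrix element the limits therefore exist, and are given by
\begin{align}
\Big\langle\int d^3x\,T^{0\nu}\Big\rangle&=\int\frac{d\Gamma(p)}{2p^0}\,\big(\Psi'(p),\widehat T^{0\nu}(p,p)\Psi(p)\big),\label{mom0}\\
\Big\langle\int d^3x\,x^jT^{0\nu}\Big\rangle&=-i\int\frac{d\Gamma(\bar p)}{2\bar p^0}\,\frac{\partial}{\partial q^j}\big(\Psi'(p'),\widehat T^{0\nu}(p',p)\Psi(p)\big)\Big|_{q=0}.\label{mom1}
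\end{align}
The derivative is taken at fixed $\bar{\uvec p}$, and we have used that $p^0p'^0$ is even in $\uvec q$.

Consider now the particular expression
\begin{align}
T_*^{\mu\nu}(p',p)=2\bar p^\mu\bar p^\nu+i\,\bar p^{\{\mu}\Sigma^{\nu\}\alpha}q_\alpha,
\label{Tstar}
\end{align}
with $\Sigma$ evaluated at an on-shell point within $O(|q|)$ of $p$. For $\widehat T=T_*$, Eq.~\eqref{mom0} gives $P^\nu$. With $v^\mu=p^\mu/p^0$ and $\partial_j=\partial/\partial p^j$, Eq.~\eqref{mom1} becomes
\begin{align}
\int d\Gamma(p)\left\{\frac{ip^\nu}{2}\big[(\Psi',\partial_j\Psi)-(\partial_j\Psi',\Psi)\big]+\frac12\big(\Psi',[\Sigma^{j\nu}+v^j\Sigma^{\nu0}+v^\nu\Sigma^{j0}]\Psi\big)\right\}.
\end{align}
After an integration by parts the $\nu=0$ component is $ip^0\partial_j+\Sigma^{j0}=J^{j0}$. The antisymmetrised spatial components give $i(p^k\partial_j-p^j\partial_k)+\Sigma^{jk}=J^{jk}$. The calculation is the same in every frame, so $T_*$ satisfies all the sum rules in all frames.

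Conversely, suppose that a regular matrix element satisfies Eq.~\eqref{sum}. By covariance it does so in every frame, and so $\delta T=\widehat T-T_*$ has vanishing charges in every frame. Eq.~\eqref{mom0} with $\nu=0$ shows that $\delta T^{00}(p,p)=0$, and Eq.~\eqref{mom1} with $\nu=0$ then shows that its first derivatives in $q$ vanish. Thus $a_\mu a_\nu\,\delta T^{\mu\nu}=O(|q|^2)$ for every timelike vector $a$. As $\delta T^{\mu\nu}$ is symmetric, it is itself $O(|q|^2)$. We conclude that \textit{in any Wigner class and any spin convention, a regular matrix element satisfies the Poincar\'e sum rules if and only if}
\begin{align}
\widehat T^{\mu\nu}(p',p)=2\bar p^\mu\bar p^\nu+i\,\bar p^{\{\mu}\Sigma^{\nu\}\alpha}q_\alpha+O(|q|^2).
\label{constraint}
\end{align}

This contains the result of~\cite{LL}. If the states are described by polarisation tensors $\eta(p)$ with $\overline\eta\eta=1$ and Lorentz generators $S^{\mu\nu}$, then $\Sigma^{\mu\nu}=\overline\eta\,[S^{\mu\nu}+i(p^\mu\partial^\nu-p^\nu\partial^\mu)]\,\eta$. To first order in $q$, Eq.~\eqref{Tstar} is then equal to
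\begin{align}
\overline\eta(p')\left[\bar p^{\{\mu}\bar p^{\nu\}}A+i\,\bar p^{\{\mu}S^{\nu\}\alpha}q_\alpha\,G\right]\eta(p)\qquad\text{with } A=G=1.
\label{AG}
\end{align}

\subsection{Continuous-spin constraint}

To apply Eq.~\eqref{constraint} to continuous-spin states we evaluate $\Sigma^{\nu\alpha}q_\alpha$ at the momentum $\ell$. For a real vector $a$, the operator $-ia_\nu J^{\nu\alpha}q_\alpha$ generates the transformation $\delta v=a\,(q\cdot v)-q\,(a\cdot v)$. Write its action on the spinors as
\begin{align}
\delta\lambda_0=c_1\lambda_0+c_2\xi_0,\qquad \delta\xi_0=c_3\lambda_0-c_1\xi_0.
\end{align}
The transformed wave function is $\Psi(\lambda_0-\delta\lambda_0,\xi_0-\delta\xi_0)$. The spinor $\lambda_0-\delta\lambda_0$ has angle $\varphi_0-2\im c_1$, and its light-front partner is $(1+c_1)\xi_0$. Eq.~\eqref{csp} therefore contributes the phase $e^{-2i\rho\re c_3}$, and
\begin{align}
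a_\nu\Sigma^{\nu\alpha}q_\alpha=2\im c_1\,H+2\rho\re c_3.
\end{align}
From the definitions of $m$ and $n$ one has $c_3=-2\bar m\cdot\delta n$ and $i\im c_1=-\bar m\cdot\delta m$. To first order $q=2\beta\ell+\zeta^*m+\zeta\bar m$, so that $c_3=-a\cdot(2\beta\bar m+\zeta^*n)$ and $\im c_1=-a\cdot e_2$. Hence
\begin{align}
\Sigma^{\nu\alpha}q_\alpha=-2e_2^\nu H-Z^\nu+O(|q|^2),
\label{Sq}
\end{align}
where $Z$ acts on the spin space by multiplication, with $\varphi_0=\varphi$:
\begin{align}
Z=2\rho\,\big[Q\cos\Phi\;n+\beta\,(m+\bar m)\big]=b\,\big[Q^2\cos\Phi\;n+2\beta\,(e_1\cos\Phi-e_2\sin\Phi)\big].
\label{Z}
\end{align}
The term $Z$ has no counterpart for helicity states.

\section{Continuous-spin matrix elements}
\label{sec4}

\subsection{Covariant solution}

Define the invariant $w=2\rho\re(1/\zeta)=b\cos\Phi$ and the null vector
\begin{align}
K=(\lambda'-\lambda)(\lambda'-\lambda)^\dagger=2\bar p-2X(s).
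\end{align}
The solution is obtained by inserting into Eq.~\eqref{cov} the tensor
\begin{align}
t^{\mu\nu}=\bar p^{\{\mu}V^{\nu\}},\qquad
V^\nu=\varpi(\zeta)\,\sqrt{\frac{iw}{\pi}}\;e^{-2iw}\left[\frac32\,\bar p^\nu-iw\,K^\nu\right],
\label{sol}
\end{align}
with the principal branch of the square root. The factor $e^{-2iw}$ cancels the divergent phase at $s=\beta=0$, much as a compensating phase does in the intertwiners of string-localised fields~\cite{Rehren}.

The function $\varpi$ removes four exceptional angles without changing the integrals of smooth functions at the order we need. Let $\varepsilon=b^{-\theta}$, where $0<\theta<\tfrac1{12}$ is fixed below. Choose a real, even, smooth function $\gamma$ which is supported in $(-2,2)$, equals $1$ on $[-1,1]$, and satisfies\footnote{Starting from any such cutoff, finitely many moments can be cancelled by adding an even smooth function supported in $1<|x|<2$.} $\int x^j\gamma(x)\,dx=0$ for $0\leq j\leq2/\theta$. For small $Q$ set
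\begin{align}
\varpi(\zeta)=1-\sum_{j\in\mathbb Z}\gamma\Big(\frac{\Phi-j\pi/2}{\varepsilon}\Big),
\end{align}
and let $\varpi$ be switched off at larger $Q$ by a smooth function of $Q$. On the support of $\varpi$ both $|\cos\Phi|$ and $|\sin\Phi|$ exceed $\varepsilon/2$, and $\partial_\Phi^j\varpi=O(\varepsilon^{-j})$. Taylor expansion about the points $j\pi/2$ gives, for any smooth periodic $g$,
\begin{align}
\int d\Phi\,\varpi\,g=\int d\Phi\,g+O(Q^2).
\label{moments}
\end{align}

The tensor in Eq.~\eqref{sol} is symmetric, covariant, and smooth for $Q\neq0$. It is conserved because $q\cdot\bar p=0$ and, by Eq.~\eqref{dot}, $2p\cdot K=2p'\cdot K=Q^2$. It is hermitian because exchanging $\lambda$ and $\lambda'$ reverses the sign of $w$ while leaving $\varpi$, $\bar p$ and $K$ unchanged. Finally, it is $O(Q^{-3/2})$. Since $Q$ vanishes linearly on a set of codimension two, the integral in Eq.~\eqref{me} converges absolutely. It remains to determine the behaviour at small $q$.

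\subsection{Forward limit}

Let $\mathcal V^\nu$ denote the integral in Eq.~\eqref{lf} with $t^{\mu\nu}$ replaced by $V^\nu$, so that the EMT matrix element is $\bar p^{\{\mu}\mathcal V^{\nu\}}$. The expansion is controlled by
\begin{align}
Y=Q+\beta^2/Q,
\end{align}
which satisfies $Q\leq Y$, $|\beta|\leq Y$ and $|q|^2=O(QY)$. We write $\Ot(x)$ for a quantity bounded by $C\varepsilon^{-\kappa}x$. Here $\kappa$ is a fixed number, independent of $\theta$, which counts the inverse powers of $\cos\Phi$ that occur below. We first take $Q$ small and $|\beta|\leq\varepsilon^2$.

The total phase of the integrand is $\Theta=\Theta_0-2w$, and
\begin{align}
\partial_\Phi\Theta=2b\,\big[\sin\Phi\,(1-\cosh\beta\cos s)+\cos\Phi\sinh\beta\sin s\big].
\end{align}
For $|s|\geq\tfrac12$ its modulus exceeds a multiple of $b\varepsilon$ on the support of $\varpi$. Each integration by parts in $\Phi$ gains a factor $(b\varepsilon^2)^{-1}=b^{2\theta-1}$, so this region contributes less than any power of $Q$. We may therefore replace the product of wave functions by
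\begin{align}
g(s)=\chi(s)\,\psi'(p',\varphi_0+s)^*\,\psi(p,\varphi_0-s),
\end{align}
where $\chi$ is smooth, equals $1$ for $|s|\leq\tfrac12$, and vanishes for $|s|\geq1$.

Next we perform the $s$-integral at fixed $\Phi$. The phase can be written $\Theta=2r\cos\sigma-2w$, where
\begin{align}
\sigma=s-s_*,\qquad \tan s_*=\tanh\beta\,\tan\Phi,\qquad r=w\sqrt{1+\frac{\sinh^2\beta}{\cos^2\Phi}},
\end{align}
and $s_*=O(\varepsilon)$. Define
\begin{align}
\langle g\rangle=\sqrt{\frac{ir}{\pi}}\int ds\;e^{2ir(\cos\sigma-1)}\,g(s).
\end{align}
The substitution $x=2\sin(\sigma/2)$ turns the exponential into $e^{-irx^2}$. The stationary phase expansion~\cite{Stein} gives the first of the following relations, and integration by parts in $s$ reduces the other two to it:
\begin{align}
\langle g\rangle&=g+D+O(r^{-2}),\qquad D=\frac{g''+\frac14g}{4ir},\label{sp1}\\
\langle ir\sin\sigma\;g\rangle&=\tfrac12\langle g'\rangle=\tfrac12g'+O(r^{-1}),\label{sp2}\\
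\langle ir(1-\cos\sigma)\,g\rangle&=\tfrac12\big\langle(g\tan\tfrac\sigma2)'\big\rangle=\tfrac14g+\tfrac34D+O(r^{-2}).\label{sp3}
\end{align}
The final expressions are evaluated at $s_*$, and $r^{-1}=\Ot(Q)$. With $X_*=X(s_*)$ and $X'_*=X'(s_*)$, Eq.~\eqref{X} gives the exact decomposition
\begin{align}
K=2(\bar p-X_*)+2X_*(1-\cos\sigma)-2X'_*\sin\sigma.
\end{align}
The $s$-integral is consequently equal to $\varpi\sqrt{w/r}\;e^{2i(r-w)}B$, where
\begin{align}
B=\Big[\tfrac32\bar p-2iw(\bar p-X_*)\Big]\langle g\rangle-\frac wr\,X_*\Big(\tfrac12g+\tfrac32D\Big)+\frac wr\,X'_*\,\langle g'\rangle+\Ot(Q^2).
\label{B}
\end{align}

We now expand in $\beta$ and $Q$. Setting $y=b\beta^2/\cos\Phi=\Ot(Y)$, one finds
\begin{gather}
s_*=\beta\tan\Phi+\Ot(|\beta|^3),\qquad w/r=1+\Ot(\beta^2),\qquad 2(r-w)=y+\Ot(b\beta^4),\\
\bar p=\ell+O(|q|^2),\qquad X_*=\ell+\Ot(|q|^2),\qquad X'_*=e_2-s_*\ell+\Ot(|q|^3).
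\end{gather}
More precisely, Eqs.~\eqref{kin} and~\eqref{X} imply
\begin{align}
\bar p-X_*=\frac{\beta^2}{2\cos^2\Phi}\,\ell+\frac{Q^2}{2}\,n+\beta\,(e_1-e_2\tan\Phi)+\Ot(|q|^4),
\end{align}
and comparison with Eq.~\eqref{Z} shows that
\begin{align}
2w(\bar p-X_*)=y\,\ell+Z+\Ot(b|q|^4).
\end{align}
Suppose that $Y\leq1$. The two terms $\tfrac32D$ in Eq.~\eqref{B} cancel at leading order. Moreover, the term $-s_*\ell g'$ coming from $X'_*$ cancels the shift in $g(s_*)=g(0)+s_*g'(0)+\Ot(\beta^2)$. This leaves
\begin{align}
B=(1-iy)\,\bar p\,g(0)-iZ\,g(0)+e_2\,g'(0)+\Ot(Y^2).
\end{align}
The remaining term with $\cos\Phi$ in the denominator is removed by the overall phase, since $e^{iy}(1-iy)=1+O(y^2)$. If instead $Y\geq1$, Eq.~\eqref{B} shows directly that $B=\Ot(Y)$. In both cases
\begin{align}
\sqrt{w/r}\;e^{2i(r-w)}B=(\bar p-iZ)\,g(0)+e_2\,g'(0)+\Ot(Y^{3/2}).
\end{align}

The explicit terms on the right are smooth in $\Phi$, uniformly in $q$. By Eq.~\eqref{moments} the factor $\varpi$ can therefore be dropped when they are integrated. Using $\int d\Phi\,g'(0)=-2i(\Psi',H\Psi)$ and Eq.~\eqref{Sq}, we obtain
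\begin{align}
\mathcal V^\nu=\big(\Psi'(p'),\,[\,\bar p^\nu+i\Sigma^{\nu\alpha}q_\alpha]\,\Psi(p)\big)+\Ot(Y^{3/2}).
\label{Vexp}
\end{align}
Thus $T^{\mu\nu}=T_*^{\mu\nu}+\mathcal R^{\mu\nu}$, with a remainder that is $O(Q^{-\kappa\theta}Y^{3/2})$ between wave packets.

Finally, fix $\theta$ so that $\kappa\theta<\tfrac12$. If $|q|/Q$ is bounded, then $|\beta|\leq\varepsilon^2$ for small $q$, and $Y=O(Q)$. The remainder is $O(Q^{3/2-\kappa\theta})$, which proves Eq.~\eqref{reg1}. In Eq.~\eqref{reg2} the measure is bounded by $d\beta\,Q\,dQ$ times a finite measure in the other variables. The region $|\beta|\leq\varepsilon^2$ contributes at most a multiple of
\begin{align}
\delta\int_0^{C\delta}dQ\;Q^{1-\kappa\theta}\Big(\frac{\delta^2}{Q}\Big)^{3/2}=O\big(\delta^{9/2-\kappa\theta}\big).
\end{align}
In the region $|\beta|>\varepsilon^2$ one has $Q=O(\delta^{1/(2\theta)})$, and the elementary bound $O(Q^{-3/2})$ gives a contribution $O(\delta^{1+1/(4\theta)})$. Both are $o(\delta^4)$.

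We have therefore proven that \textit{for every bosonic or fermionic continuous-spin representation, Eq.~\eqref{sol} defines a symmetric, hermitian, conserved, covariant and regular EMT matrix element whose charges are the ten Poincar\'e generators}. By Eq.~\eqref{Vexp}, $2V^\nu$ likewise defines a covariant conserved current of unit charge.

The other Wigner classes are already understood. For massive states of any spin, Eq.~\eqref{AG} is itself a smooth solution~\cite{CLL,CLLM}. For massless states with $|h|\leq1$, solutions are provided by the free scalar, Weyl and Maxwell fields. For $|h|>1$ the Weinberg-Witten theorem~\cite{WW} states that a covariant matrix element between states of equal helicity vanishes for all $Q\neq0$, which contradicts Eqs.~\eqref{reg1} and~\eqref{constraint}. It follows that \textit{an irreducible positive-energy representation admits a regular EMT matrix element satisfying the Poincar\'e sum rules if and only if it is massive, has helicity $|h|\leq1$, or has continuous spin}.

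\subsection{Trace matrix element}

The GFFs in Eq.~\eqref{sol} are unbounded as $Q\to0$, and this cannot be avoided. Consider any regular continuous-spin solution. Since $\ell\cdot e_2=0$ and $\ell\cdot Z=\rho Q\cos\Phi$, Eqs.~\eqref{constraint} and~\eqref{Sq} imply that at $\beta=0$
\begin{align}
T^\mu_{\ \mu}(p',p)=-2i\rho\,Q\cos\Phi+o(Q)
\end{align}
between smooth vectors. By covariance the operator norm of the trace depends only on $Q$. Multiplication by $\cos\Phi$ has norm one, and a weak limit cannot increase the norm, so
\begin{align}
\liminf_{Q\to0}\;\frac{\|T^\mu_{\ \mu}\|}{Q}\geq2\rho.
\label{bound}
\end{align}
In the Breit frame all components of the momenta are $O(Q)$, and the dimensionless helicity form factors are the matrix elements of $T^{\mu\nu}/Q^2$. Eq.~\eqref{bound} shows that these operators must grow at least as $\rho/Q$.

The solution above attains this rate. In the Breit frame one can take $\lambda=\sqrt Q\,e^{i\varphi/2}(1,0)$ and $\lambda'=\sqrt Q\,e^{i\varphi'/2}(0,1)$, so that $\Phi=\tfrac12(\varphi+\varphi')$ and $s=\tfrac12(\varphi'-\varphi)$. Each component of $t^{\mu\nu}/Q^2$ is then a finite combination, with constant coefficients, of the functions
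\begin{align}
e^{ijs}\,\varpi\,(iw)^\nu e^{-2iw},\qquad j=0,\pm1,\qquad \nu=\tfrac12,\tfrac32.
\end{align}
In Eq.~\eqref{cov} such a term connects the Fourier mode $h$ only to the mode $j-h$. Its norm is hence at most
\begin{align}
\sup_{k\in\mathbb Z}\left|\int d\Phi\;\varpi\,(iw)^\nu\,e^{i(k\Phi-2b\cos\Phi)}\right|.
\end{align}
For $\nu=\tfrac12$ this is $O(b^{1/2})$. For $\nu=\tfrac32$ we use van der Corput's lemma~\cite{Stein}: if $|\phi''|\geq\Lambda$ on an interval, then $|\int a\,e^{i\phi}|\leq C\Lambda^{-1/2}(\sup|a|+\int|a'|)$. The total variation of $\varpi$ is bounded, so the intervals with $2^{-l-1}\leq|\cos\Phi|\leq2^{-l}$ contribute $O\big((2^{-l}b)^{-1/2}(2^{-l}b)^{3/2}\big)$. The sum over $l\geq0$ is $O(b)$.

Thus \textit{no regular continuous-spin solution is traceless or has bounded form factors, and the smallest possible growth of the form factors is of order $\rho/Q$}.

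\subsection{Null energy matrix element}

We now consider an arbitrary covariant continuous-spin matrix element, and assume only that it has the forward limit $2p^\mu p^\nu$ in the directions covered by Eq.~\eqref{reg1}. Neither conservation nor the sum rule for $J^{\mu\nu}$ is needed in this subsection.

Let $p^+=p^0+p^3=|u|^2$ and $p_\perp=p^1+ip^2=|u|^2z$. Integrating $T^{++}$ along a null line in the direction $n$ sets $q^+=0$, that is $\beta=0$. The ANEC is therefore the condition
\begin{align}
\int d\Gamma(p')\,d\Gamma(p)\;\delta(q^+)\,\big(\Psi(p'),T^{++}(p',p)\Psi(p)\big)\geq0
\label{anec}
\end{align}
for all wave packets. We will suppose that it holds and derive a contradiction.

Lower-triangular matrices with positive diagonal entries preserve both the light-front convention and the angle $\varphi$. Covariance under them implies that $T^{++}=2(p^+)^2F(q_\perp)$ at $q^+=0$, and the forward limit makes $F$ weakly continuous with $F(0)=1$. Concentrating the wave packet near finitely many transverse momenta, Eq.~\eqref{anec} shows that $F$ is a positive-definite operator-valued function on the plane, as is familiar from impact-parameter densities~\cite{Burkardt}. In particular $\|F\|\leq1$.

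Take $q_\perp=Q>0$, so that $\Phi=\varphi_0$ and $\Theta_0=b\cos\varphi'+b\cos\varphi$. By Eq.~\eqref{lf},
\begin{align}
F=e^{ib\cos\varphi}\,\widetilde F\,e^{ib\cos\varphi},
\end{align}
where $\widetilde F$ has kernel proportional to $t^{++}$. Replacing $\widetilde F$ by $e^{i\alpha H}\widetilde Fe^{i\alpha H}$ shifts $s$ by $\alpha$ in this kernel. The result is thus a trigonometric polynomial in $\alpha$ of degree at most two, with norm at most one. By Bernstein's inequality its derivative has norm at most two, so $\|\{H,\widetilde F\}\|\leq2$. In terms of $F$ this reads
\begin{align}
\{H,F\}+b\,[\sin\varphi,F]=L,\qquad \|L\|\leq2,
\label{ang}
\end{align}
which is a continuous-spin version of the light-front angular condition~\cite{CJ}.

This relation determines $F$ at large helicity. Put $F_j=e^{-ij\varphi}Fe^{ij\varphi}$, and define $L_j$ in the same way. Let $I$ be either of the open half-circles on which $\cos\varphi\neq0$. For $g\in C_c^\infty(I\times I)$, let $F_j[g]$ denote the integral of the kernel $F_j(\varphi',\varphi)$ against $g$. Expanding $g$ in a Fourier series shows that $F_j[g]$, $L_j[g]$ and $\{H,F_j\}[g]$ are all bounded by $C\|g\|_{C^3}$, uniformly in $j$ and $Q$. The kernels satisfy
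\begin{gather}
b\,(\sin\varphi'-\sin\varphi)F_j=-2jF_j+L_j-\{H,F_j\},\\
F_{j+1}-F_j=\Omega\,(\sin\varphi'-\sin\varphi)F_j,\qquad \Omega=\frac{e^{i(\varphi-\varphi')}-1}{\sin\varphi'-\sin\varphi}=\frac{-ie^{-is}}{\cos\Phi},
\end{gather}
and $\Omega$ is smooth on $I\times I$. Combining the two relations gives
\begin{align}
F_{j+1}[g]=F_j\big[(1-2j\Omega/b)\,g\big]+O\big(\|g\|_{C^3}/b\big).
\end{align}
Now set $b=N^2/k$ with $k>0$ fixed, iterate $N$ times, and let $N\to\infty$. On the support of $g$ the partial products of $\prod_{j<N}(1-2j\Omega/b)$ are bounded in $C^3$, and the full product converges in $C^3$ to $e^{-k\Omega}$. The accumulated error is $O(N/b)$, which tends to zero. Since $F$ is bounded and converges weakly to $1$, it follows that
\begin{align}
F_N[g]\;\longrightarrow\;\int d\varphi\;e^{ik/\cos\varphi}\,g(\varphi,\varphi).
\end{align}
Let $E$ be the unitary operator of multiplication by $e^{ik/\cos\varphi}$. For $\psi\in C_c^\infty(I)$ the choice $g=(E\psi)(\varphi')^*\,\psi(\varphi)$ gives $(E\psi,F_N\psi)\to\|\psi\|^2$. Because $\|F_N\|\leq1$, this implies that $F_N\psi\to E\psi$ in norm. These $\psi$, for the two choices of $I$, span a dense subspace, and so $F_N\to E$ strongly.

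Let $\psi_0$ be the normalised eigenfunction of $H$ with eigenvalue $0$ or $\tfrac12$. The expectation value of $F$ in the helicity eigenstate $e^{iN\varphi}\psi_0$, at $Q=2\rho k/N^2$, then has the limit
\begin{align}
f_N(k)\equiv(\psi_0,F_N\psi_0)\;\longrightarrow\;\int_0^{2\pi}\frac{d\varphi}{2\pi}\,e^{ik/\cos\varphi}.
\label{limit}
\end{align}
By rotational covariance this expectation value is a radial function of $q_\perp$. It is also continuous and positive definite, so Bochner's theorem gives $f_N(k)=\int J_0(kx)\,d\nu_N(x)$ for a probability measure $\nu_N$ on $[0,\infty)$. Its Laplace transform
\begin{align}
\int_0^\infty dk\;e^{-ak}f_N(k)=\int\frac{d\nu_N(x)}{\sqrt{a^2+x^2}}
\end{align}
is non-increasing in $a>0$. However, by Eq.~\eqref{limit} and dominated convergence, these transforms converge to
\begin{align}
\int_0^{2\pi}\frac{d\varphi}{2\pi}\,\frac{a\cos^2\varphi}{1+a^2\cos^2\varphi}.
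\end{align}
This function is positive and tends to zero as $a\to0$, so it cannot be a limit of non-increasing functions.

We conclude that \textit{every covariant continuous-spin EMT matrix element with the correct forward limit violates the ANEC in some one-particle state}. The argument involves only the matrix elements within a single irreducible representation, and is therefore unaffected by the presence of other states in the theory.

\section{Conclusions}
\label{sec5}

The constraint $A(0)=G(0)=1$ had been established for particles with finitely many spin states~\cite{LL}, but its status for the remaining Wigner class was unknown. In this work we have shown that it extends to all positive-energy representations in the form of Eq.~\eqref{constraint}, and that it can be solved in every case except that of massless helicity $|h|>1$. For continuous-spin states the form factors must grow at least as $\rho/Q$, and the explicit solution in Eq.~\eqref{sol} attains this rate.

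The construction is a statement about one-particle matrix elements. It does not provide a local quantum field, and so is consistent with the known obstructions to localising these states~\cite{Yngvason,LMR}. Indeed, the ANEC has been derived for broad classes of local quantum field theories~\cite{Faulkner,Hartman}, and we have shown that no covariant continuous-spin EMT with the correct forward limit obeys it. Poincar\'e symmetry and conservation alone therefore cannot yield a Weinberg-Witten theorem for continuous spin, whereas adding the positivity of the averaged null energy does. Whether the matrix elements found here can be coupled consistently to dynamical gravity remains open.

\end{document}
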